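\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\rar}{\overrightarrow}
\newcommand{\ua}{\underline{\alpha}}

\title{Holonomy groupoids of singular subalgebroids\\ via germs of bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

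\maketitle

\begin{abstract}
\noindent Tribouillard and Zambon recently attached a holonomy groupoid to every singular subalgebroid of the Lie algebroid of a local Lie groupoid $G$. They showed that it is functorial, and that it agrees with Zambon's earlier groupoid when the Mal'cev completion $AC(G)$ is smooth.

\noindent We give a simpler proof of this theorem. We obtain the holonomy groupoid as a quotient of a groupoid of germs of bisections of $AC(G)$. The construction needs no choices and no bisubmersions, and both the groupoid axioms and functoriality are inherited from the germs. A short lemma on flows identifies the result with the earlier groupoids, topology included.
\end{abstract}

\tableofcontents

\section{Introduction}

The holonomy groupoid of a foliation records which points lie on a common leaf, and how the nearby leaves move as one travels between them \cite{Winkelnkemper}. Androulidakis and Skandalis \cite{AS} defined it for singular foliations, and Zambon \cite{Zambon} for singular subalgebroids of an integrable Lie algebroid. Tribouillard and Zambon \cite{TZ} removed the integrability assumption by working with a local Lie groupoid $G$ and its associative completion $AC(G)$. This note gives a shorter proof of their main theorem.

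\subsection*{Background: bisubmersions and germs}

\textbf{Bisubmersions.}\quad In \cite{AS,Zambon,TZ} one chooses an atlas of manifolds, called bisubmersions, and identifies two points when a local morphism takes one to the other. Since $AC(G)$ need not be smooth, the bisubmersions of \cite{TZ} take values in the spaces $G^{(n)}$ of words in $G$. Apart from the verification of the groupoid axioms, the proof there has three main steps.
\begin{enumerate}
\item Products of these bisubmersions are bisubmersions \cite[Proposition 2.28]{TZ}.
\item The relation between points is symmetric. This uses common refinements of equivalent words, and flows on the space of refined words \cite[Proposition 3.3]{TZ}.
\item The quotient does not depend on the path-holonomy atlas. This rests on a subdivision argument \cite[Lemma 4.3]{TZ}, and is needed for functoriality.
\end{enumerate}

\noindent\textbf{Germs.}\quad Holonomy groupoids were built from germs of bisections by Pradines \cite{Pradines} and Aof--Brown \cite{AofBrown}, in the setting of locally topological groupoids. Closest to our approach is the ``flowing groupoid'' of a singular foliation of Laurent-Gengoux, Louis and Ryvkin \cite[\S 2.5.1]{LLR}, inspired by Garmendia--Villatoro \cite{GV}. It describes the holonomy groupoid, without its topology, by germs of flows.

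\subsection*{Main result: a construction without choices}

We prove the main theorem of \cite{TZ} in the following form. All groupoids have base $M$, and all their morphisms cover the identity.

\begin{theorem*}
A local Lie groupoid $G$ and a singular subalgebroid $\cB\subset\Gamma_c(A_G)$ canonically determine a topological groupoid $H(\cB,G)$ and a continuous morphism $\Phi\colon H(\cB,G)\to AC(G)$, with the following properties.
\begin{enumerate}[(i)]
\item When $AC(G)$ is a Lie groupoid, there is a canonical isomorphism of topological groupoids between $H(\cB,G)$ and the holonomy groupoid of $\cB$ over $AC(G)$ defined in \cite{Zambon}. It intertwines the two morphisms to $AC(G)$.
\item A morphism of local Lie groupoids $F\colon G_1\to G_2$ with $F_*(\cB_1)\subset\cB_2$ induces, functorially, a continuous morphism
\[
\Xi\colon H(\cB_1,G_1)\to H(\cB_2,G_2),\qquad \Phi_2\circ\Xi=AC(F)\circ\Phi_1.
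\]
If $F_*(\cB_1)=\cB_2$, then $\Xi$ is surjective. If in addition $AC(F)$ is injective, then $\Xi$ is an isomorphism of topological groupoids.
\end{enumerate}
\end{theorem*}

The proof rests on two observations. First, right-invariant vector fields may be incomplete on $G$, but each $\alpha\in\cB$ generates a whole one-parameter group $e^\alpha_\lambda$ of bisections of $AC(G)$. This gives a canonical family of maps
\[
\R^k\times M\to AC(G),\qquad (\lambda,y)\mapsto \big(e^{\alpha_1}_{\lambda_1}\cdots e^{\alpha_k}_{\lambda_k}\big)(y).
\]
Letting $\lambda$ depend on $y$, each point of $\R^k\times M$ ``carries'' certain germs of bisections.

Second, the usual construction identifies \emph{points that carry the same germ}. We instead identify \emph{germs that are carried by the same point}. Germs already form a groupoid, and transitivity of this relation is a one-line computation in it.

Thus existence and (ii) require none of the three steps above. Bisubmersions appear only in (i), whose proof consists of one use of the inverse function theorem and one connectedness argument. That proof also shows that $H(\cB,G)$ is the groupoid of \cite{TZ} for every $G$, and it covers the statements made there for arbitrary atlases (Remark \ref{rem:TZ}). From the literature we need only the basic properties of $AC$ stated in \S\ref{sec:local} and the definition of Zambon's groupoid stated in \S\ref{sec:comparison}. No result of \cite{TZ} is used.

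In \S\ref{sec:prelim} we construct the bisections $e^\alpha_\lambda$, and in \S\ref{sec:construction} the pair $(H(\cB,G),\Phi)$. In \S\ref{sec:morphisms} we prove (ii) and (i), as Corollaries \ref{cor:functor} and \ref{cor:integrable}. Two examples follow in \S\ref{sec:examples}.

\medskip
\noindent{\bf Notation:} We write $\Fl^X_\lambda$ for the flow of a vector field $X$. Manifolds are Hausdorff, except possibly $G$ and its fibre powers; the source fibres of $G$ are Hausdorff. The base $M$ of a topological groupoid always has its manifold topology.

\section{Preliminaries}\label{sec:prelim}

We fix our conventions on local Lie groupoids, and then integrate sections of the Lie algebroid to bisections of the associative completion.

\subsection{Local Lie groupoids}\label{sec:local}

We adopt the conventions and standing assumptions of \cite[\S 2.1]{TZ}. A \textbf{local Lie groupoid} $G\rightrightarrows M$ has source and target submersions $s,t$ and an everywhere defined inversion $i$. Let $G^{(n)}$ be the manifold of words $(g_1,\dots,g_n)$ with $s(g_j)=t(g_{j+1})$. Multiplication is defined on an open set $G_m\subset G^{(2)}$ containing all pairs $(g,s(g))$, $(t(g),g)$ and $(g,g^{-1})$. The groupoid axioms hold, with $(kh)g=k(hg)$ whenever both sides are defined. A morphism is a smooth map that preserves the domains of multiplication and commutes with the structure maps.

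The Lie algebroid of $G$ is $A_G=\ker ds|_M$, with anchor $\rho=dt$. A section $\alpha$ defines the vector field $\rar\alpha_g=dR_g(\alpha_{t(g)})$ on $G$, where $R_g$ is right translation. It is tangent to the source fibres and $t$-related to $\rho(\alpha)$. A \textbf{singular subalgebroid} is a submodule $\cB\subset\Gamma_c(A_G)$ that is locally finitely generated and closed under the bracket.

The \textbf{associative completion} $AC(G)$ is the quotient space of $\bigsqcup_{n\geq1}G^{(n)}$ in which two adjacent letters forming a pair in $G_m$ may be replaced by their product. Let $\pi$ be the quotient map. We use the following facts from \cite[\S 1 and \S 4]{FM}.
\begin{itemize}
\item Concatenation makes $AC(G)$ a topological groupoid. For a Lie groupoid $\cG$ one has $AC(\cG)=\cG$.
\item Applying a morphism $F\colon G_1\to G_2$ to each letter gives a continuous morphism $AC(F)$, and $AC$ is a functor.
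\item If $AC(G)$ is a Lie groupoid (with $\pi$ a submersion), then $\pi|_G$ is a morphism and a local diffeomorphism. It identifies the two Lie algebroids.
\end{itemize}

\subsection{Bisections and exponentials}

Let $K\rightrightarrows M$ be a topological groupoid. A \textbf{bisection} is a continuous section $\sigma$ of $s$ over an open subset of $M$ such that $t\circ\sigma$ is a diffeomorphism onto an open subset. It is \textbf{global} if both subsets are $M$. Where defined, put
\[
\sigma\cdot k:=\sigma(t(k))\,k,\qquad (\sigma\tau)(y):=\sigma\cdot\tau(y),\qquad \sigma^{-1}\big(t(\sigma(y))\big):=\sigma(y)^{-1}.
\]
Global bisections form a group acting on $K$. Germs of bisections form a groupoid over $M$, and evaluating a germ at its base point is a morphism from this groupoid to $K$.

The next lemma takes the place of the small-time statements \cite[Lemmas 2.15 and 2.16]{TZ}.

\begin{lemma}\label{lem:exp}
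For $\alpha\in\Gamma_c(A_G)$ there is a unique one-parameter group $(e^\alpha_\lambda)_{\lambda\in\R}$ of global bisections of $AC(G)$ such that every integral curve $\gamma$ of $\rar\alpha$ satisfies
\begin{equation}\label{eq:exp}
\pi(\gamma(\lambda))=e^\alpha_\lambda\cdot\pi(\gamma(0)).
\end{equation}
The map $(\lambda,y)\mapsto e^\alpha_\lambda(y)$ is continuous, and $t\circ e^\alpha_\lambda=\Fl^{\rho(\alpha)}_\lambda$. For every morphism $F\colon G\to G'$ we have $AC(F)\circ e^\alpha_\lambda=e^{F_*\alpha}_\lambda$.
\end{lemma}

\begin{proof}
Let $(h,g)\in G_m$. Both sides of $(kh)g=k(hg)$ are defined for $k\in s^{-1}(t(h))$ near $t(h)$. Differentiating in $k$ gives $dR_g(\rar\alpha_h)=\rar\alpha_{hg}$. So right translations, where defined, take integral curves to integral curves.

Let $\lambda\mapsto c_\lambda(y)$ be the integral curve starting at $y\in M$. It is constant for $y$ outside the compact support of $\alpha$. Hence there is $\varepsilon>0$ such that both sides of
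\[
c_{\lambda+\mu}(y)=c_\lambda\big(t(c_\mu(y))\big)\,c_\mu(y)
\]
are defined for all $y\in M$ and $|\lambda|,|\mu|<\varepsilon$. They are equal, being integral curves in $\lambda$ with the same initial point. Moreover $t\circ c_\lambda=\Fl^{\rho(\alpha)}_\lambda$. Thus $\lambda\mapsto\pi\circ c_\lambda$ is a local homomorphism from $\R$ to the group of global bisections. Like any local homomorphism from $\R$, it extends uniquely to a homomorphism, namely
\[
e^\alpha_\lambda:=(\pi\circ c_{\lambda/k})^k\qquad\text{for any integer }k>|\lambda|/\varepsilon.
\]
This formula gives the continuity and the expression for $t\circ e^\alpha_\lambda$.

For an integral curve $\gamma$, fixed $\mu$ and small $\lambda$, we have in the same way $\gamma(\mu+\lambda)=c_\lambda(t(\gamma(\mu)))\,\gamma(\mu)$. So $\lambda\mapsto e^\alpha_{-\lambda}\cdot\pi(\gamma(\lambda))$ is locally constant, which proves \eqref{eq:exp}. Conversely, \eqref{eq:exp} forces $e^\alpha_\lambda=\pi\circ c_\lambda$ for small $\lambda$, which gives uniqueness.

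Finally, differentiating $F(kg)=F(k)F(g)$ in $k$ shows that $\rar\alpha$ is $F$-related to $\rar{F_*\alpha}$. The last identity therefore holds for small $\lambda$, and hence for all $\lambda$.
\end{proof}

\section{Construction of the holonomy groupoid}\label{sec:construction}

We first attach a topological groupoid to any atlas over a topological groupoid $K\rightrightarrows M$. No Lie algebroid is involved in this step. We then apply it to the exponentials of $\cB$.

\subsection{Equivalence of germs}

The terminology below is that of \cite{AS,Zambon}, with the conditions on vector fields left out.

\begin{definition}
A \textbf{chart} over $K$ is a manifold $U$ with a continuous map $\varphi_U\colon U\to K$ such that $s_U:=s\circ\varphi_U$ and $t_U:=t\circ\varphi_U$ are smooth submersions. Its \textbf{inverse} $U^{-1}$ is the same manifold with the map $u\mapsto\varphi_U(u)^{-1}$. The \textbf{product} of two charts is the chart
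\[
UV:=\{(u,v)\in U\times V\mid s_U(u)=t_V(v)\},\qquad (u,v)\mapsto\varphi_U(u)\varphi_V(v).
\]
A \textbf{local morphism} is a smooth map $f$ from an open subset of $U$ to $V$ with $\varphi_V\circ f=\varphi_U$. We write $u\to v$ if some local morphism sends $u$ to $v$.
\end{definition}

The relation $\to$ is transitive. By a point of a family of charts we mean a point of one of its members.

\begin{definition}
A family of charts $\cA$ is \textbf{adapted} to a family $\cA'$ if for every point $u$ of $\cA$ there is a point $v$ of $\cA'$ with $u\to v$. We call $\cA$ an \textbf{atlas} if the sets $s_U(U)$, $U\in\cA$, cover $M$ and the charts $U^{-1}$ and $UV$, for $U,V\in\cA$, are adapted to $\cA$.
\end{definition}

If the sources of a family $\cU$ cover $M$, the finite products of its members and their inverses form an atlas $\langle\cU\rangle$. Local morphisms induce local morphisms between products and between inverses. So $\langle\cU\rangle$ is adapted to an atlas as soon as $\cU$ is.

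\begin{definition}
Let $u\in U$, and let $\sigma$ be a germ of bisection of $K$ at $x=s_U(u)$. The point $u$ \textbf{carries} $\sigma$ if $\sigma=\varphi_U\circ b$ near $x$, for a smooth local section $b$ of $s_U$ with $b(x)=u$.
\end{definition}

This notion has three elementary properties.
\begin{enumerate}[(C1)]
\item \emph{Every point carries a germ.} Take $b$ tangent to a common complement of $\ker d_us_U$ and $\ker d_ut_U$, which exists because their dimensions agree.
\item \emph{If $u\in U$ carries $\sigma$, then $u\in U^{-1}$ carries $\sigma^{-1}$. If moreover $v$ carries $\tau$ and $(u,v)\in UV$, then $(u,v)$ carries $\sigma\tau$.} Given sections $b$ for $\sigma$ and $c$ for $\tau$, use $b\circ(t_U\circ b)^{-1}$ and $(b\circ t_V\circ c,\,c)$.
\item \emph{If $u\to v$ and $u$ carries $\sigma$, then $v$ carries $\sigma$.} Use $f\circ b$.
\end{enumerate}

For an atlas $\cA$, let $P_\cA$ be the set of germs carried by its points, and define
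\[
\sigma\equiv\tau\quad:\Longleftrightarrow\quad\text{some point of $\cA$ carries both $\sigma$ and $\tau$.}
\]

\begin{proposition}\label{prop:groupoid}
The set $P_\cA$ is a groupoid over $M$, and $\equiv$ is an equivalence relation on it. The quotient $H(\cA):=P_\cA/{\equiv}$ inherits a groupoid structure, and evaluation induces a morphism $\Phi\colon H(\cA)\to K$.
\end{proposition}

\begin{proof}
All germs carried by $u\in U$ have the value $\varphi_U(u)$. So related germs have the same value, source and target. By (C2), (C3) and the definition of an atlas,
\begin{equation}\label{eq:compatible}
\sigma\equiv\sigma',\ \ \tau\equiv\tau'\quad\Longrightarrow\quad\sigma^{-1}\equiv\sigma'^{-1},\ \ \sigma\tau\equiv\sigma'\tau',
\end{equation}
the latter whenever $\sigma\tau$ is defined. Hence $P_\cA=\{\sigma\mid\sigma\equiv\sigma\}$ is closed under inverses and products. By (C1) it contains a germ $\sigma$ at every point of $M$, and so every unit $\sigma^{-1}\sigma$.

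The relation is reflexive on $P_\cA$ and symmetric. Transitivity follows by Mal'cev's argument from universal algebra \cite{Malcev}: if $\sigma\equiv\tau$ and $\tau\equiv\eta$, then \eqref{eq:compatible} gives
\[
\sigma=\sigma\tau^{-1}\tau\equiv\tau\tau^{-1}\eta=\eta.
\]
By \eqref{eq:compatible} again, the groupoid operations descend to the quotient.
\end{proof}

Sending a point to the class of the germs it carries defines a surjection
\[
q\colon\bigsqcup_{U\in\cA}U\to H(\cA),\qquad \Phi\circ q|_U=\varphi_U.
\]
Call a topology on $H(\cA)$ \textbf{admissible} if it makes $H(\cA)$ a topological groupoid and $q$ continuous. We give $H(\cA)$ the topology generated by all admissible ones, as in the universal constructions of \cite{BrownHardy}. For atlases of bisubmersions it is the quotient topology, by Proposition \ref{prop:quotient} below.

\begin{lemma}\label{lem:topology}
This topology is admissible. A morphism $\Psi$ from $H(\cA)$ to a topological groupoid is continuous if and only if $\Psi\circ q$ is. In particular, $\Phi$ is continuous.
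\end{lemma}

\begin{proof}
If $\Psi\circ q$ is continuous, the preimages of open sets under $\Psi$ form an admissible topology, so $\Psi$ is continuous. This applies to $\Phi$, and therefore source and target are continuous. Continuity of $q$ and of the unit, inversion and multiplication maps can be tested on a subbase, so it follows from their continuity for each admissible topology. The ``only if'' part is now clear.
\end{proof}

\subsection{Definition of the holonomy groupoid}

By Lemma \ref{lem:exp}, each $\alpha\in\Gamma_c(A_G)$ defines a chart over $AC(G)$,
\[
E_\alpha:=\R\times M,\qquad(\lambda,y)\mapsto e^\alpha_\lambda(y).
\]
The product $E_{\alpha_1}\cdots E_{\alpha_k}$ is $\R^k\times M$ with the map $(\lambda,y)\mapsto(e^{\alpha_1}_{\lambda_1}\cdots e^{\alpha_k}_{\lambda_k})(y)$.

\begin{definition}\label{def:holonomy}
The \textbf{exponential atlas} of $(\cB,G)$ is $\cE(\cB,G):=\langle E_\alpha\mid\alpha\in\cB\rangle$. The \textbf{holonomy groupoid} is $H(\cB,G):=H(\cE(\cB,G))$.
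\end{definition}

By Proposition \ref{prop:groupoid} and Lemma \ref{lem:topology}, this is a topological groupoid with a continuous morphism $\Phi$ to $AC(G)$. No choice was made in defining it.

\section{Morphisms}\label{sec:morphisms}

Composing germs with a morphism of groupoids gives functoriality. The same operation then serves to compare the exponential atlas with atlases of bisubmersions.

\subsection{Adapted atlases and functoriality}

Let $F\colon K_1\to K_2$ be a continuous morphism and $\cA$ a family of charts over $K_1$. We write $F\cA$ for the family of charts $(U,F\circ\varphi_U)$, $U\in\cA$.

\begin{proposition}\label{prop:morphism}
Let $\cA_1,\cA_2$ be atlases over $K_1,K_2$, with $F\cA_1$ adapted to $\cA_2$. Then
\[
\Xi\colon H(\cA_1)\to H(\cA_2),\qquad[\sigma]\mapsto[F\circ\sigma]
\]
is a continuous morphism with $\Phi_2\circ\Xi=F\circ\Phi_1$. If $F\cA_1=\cA_2$, it is surjective. If in addition $F$ is injective, it is an isomorphism of topological groupoids.
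\end{proposition}

\begin{proof}
Let $u\in U\in\cA_1$, and let $f$ be a local morphism, defined at $u$, from $(U,F\circ\varphi_U)$ to a member of $\cA_2$. If $u$ carries $\sigma$ and $\tau$, then $f(u)$ carries $F\circ\sigma$ and $F\circ\tau$. So $\Xi$ is well defined, and it respects products and evaluation because composition with $F$ does. On the domain of $f$ we have $\Xi\circ q_1=q_2\circ f$, so $\Xi$ is continuous by Lemma \ref{lem:topology}.

If $F\cA_1=\cA_2$, then $\Xi\circ q_1=q_2$, so $\Xi$ is surjective. Suppose also that $F$ is injective. Then $F\circ\sigma=F\circ\varphi_U\circ b$ implies $\sigma=\varphi_U\circ b$. Hence a point carrying $F\circ\sigma$ and $F\circ\tau$ also carries $\sigma$ and $\tau$, and $\Xi$ is injective. Its inverse is continuous by Lemma \ref{lem:topology}, since $\Xi^{-1}\circ q_2=q_1$.
\end{proof}

Taking $F=\mathrm{Id}$, we see that \emph{two atlases adapted to each other define the same topological groupoid and the same morphism $\Phi$.}

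\begin{corollary}\label{cor:functor}
Part (ii) of the Theorem holds.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:exp}, composition with $AC(F)$ turns $E_\alpha$ into $E_{F_*\alpha}$. Hence $AC(F)\,\cE(\cB_1,G_1)\subset\cE(\cB_2,G_2)$, with equality if $F_*(\cB_1)=\cB_2$. Apply Proposition \ref{prop:morphism} to $AC(F)$. The formula $\Xi[\sigma]=[AC(F)\circ\sigma]$ respects identities and compositions.
\end{proof}

\subsection{Comparison with bisubmersions}\label{sec:comparison}

We recall the earlier definitions. On $G^{(n)}$ consider the vector fields
\[
\rar\alpha^{(1)}=(\rar\alpha,0,\dots,0),\qquad\rar\alpha^{(j)}=(0,\dots,0,i_*\rar\alpha,\rar\alpha,0,\dots,0)\quad(2\le j\le n),
\]
with $\rar\alpha$ in position $j$. A \textbf{bisubmersion} for $(\cB,G)$ \cite[Definition 2.21]{TZ} is a smooth map $\psi\colon U\to G^{(n)}$ subject to conditions of which we need only the following.
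\begin{enumerate}[I.]
\item The map $\varphi_U:=\pi\circ\psi$ makes $U$ a chart over $AC(G)$.
\item For all $\alpha\in\cB$ and all $j$, some vector field on $U$ is $\psi$-related to $\rar\alpha^{(j)}$.
\item For $Z\in\Gamma_c(\ker ds_U)$, the section $d\psi(Z)$ is a finite $C^\infty(U)$-linear combination of sections $\rar\alpha^{(j)}\circ\psi$ with $\alpha\in\cB$.
\end{enumerate}
The bisubmersions of \cite{Zambon} are the case where $G$ is a Lie groupoid and $n=1$. Only this case is needed for the Theorem. In both papers, morphisms, inverses and products of bisubmersions are those of the underlying charts.

A \textbf{path-holonomy atlas} is an atlas $\langle\cU\rangle$ consisting of bisubmersions, in which each member of $\cU$ is an open subset of some $\R^r\times M$ with
\[
\psi(\mu,y)=\Fl_1^{\mu_1\rar{\beta_1}+\dots+\mu_r\rar{\beta_r}}(y)\in G
\]
for local generators $\beta_1,\dots,\beta_r\in\cB$. Over a Lie groupoid, the holonomy groupoid of \cite[Definition 3.5]{Zambon} is defined from such an atlas $\cA$; see also \cite[\S 1.2--1.3]{AZ}. It is the quotient space of $\bigsqcup_{U\in\cA}U$ by the relation $u\to v$, with product $[u][v]=[(u,v)]$ and canonical morphism $[u]\mapsto\varphi_U(u)$. The definition in \cite[Definition 3.8]{TZ} is the same, over a local Lie groupoid.

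We now show that a bisubmersion is locally a product of exponentials and a bisection. Flow coordinates are the standard tool for comparing bisubmersions; see \cite{AS}, \cite[Appendix D]{LL} and \cite[Proposition 3.3]{TZ}. Thanks to \eqref{eq:exp}, we can read them directly in $AC(G)$ and never have to compare words of different lengths.

For a germ of bisection $\sigma$ at $x$ and a tuple $\ua=(\alpha_1,\dots,\alpha_k)\in\cB^k$, $k\geq0$, let $w(\ua,\sigma)$ be the point $(0,x)$ of the chart
\begin{equation}\label{eq:model}
(\lambda,y)\mapsto\big(e^{\alpha_1}_{\lambda_1}\cdots e^{\alpha_k}_{\lambda_k}\,\sigma\big)(y),\qquad\lambda\in\R^k,\ y\text{ near }x.
\end{equation}

\begin{lemma}\label{lem:model}
If a point $u$ of a bisubmersion $U$ carries $\sigma$, then
\begin{enumerate}[(a)]
\item $w(\ua,\sigma)\to u$ for every $\ua$,
\item $u\to w(\ua,\sigma)$ for some $\ua$.
\end{enumerate}
\end{lemma}

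\begin{proof}
Say that a vector field $X$ on $U$ \emph{lifts} $\alpha\in\cB$ if $\varphi_U\circ\Fl^X_\lambda=e^\alpha_\lambda\cdot\varphi_U$ wherever the flow is defined. Such an $X$ is tangent to $\ker ds_U$.

By \eqref{eq:exp}, a vector field $\psi$-related to $\rar\alpha^{(1)}$ lifts $\alpha$. So every $\alpha\in\cB$ has a lift, by II. A vector field $\psi$-related to $\rar\alpha^{(j)}$ with $j\ge2$ lifts $0$. Indeed, along an integral curve of $\rar\alpha^{(j)}$ both $g_{j-1}^{-1}$ and $g_j$ are integral curves of $\rar\alpha$, and they have the same target. By \eqref{eq:exp}, $\pi(g_{j-1})^{-1}$ and $\pi(g_j)$ are multiplied on the left by the same arrow, so $\pi(g_{j-1})\pi(g_j)$ is constant.

By II and III, every $Z\in\Gamma_c(\ker ds_U)$ is a $C^\infty(U)$-linear combination of these lifts, plus a vector field $\psi$-related to zero. The latter also lifts $0$. Hence the values of lifts span $\ker d_us_U$.

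Write $\sigma=\varphi_U\circ b$ with $b(x)=u$. If $X_1,\dots,X_k$ lift $\alpha_1,\dots,\alpha_k$, then
\[
\theta(\lambda,y):=\Fl^{X_1}_{\lambda_1}\circ\dots\circ\Fl^{X_k}_{\lambda_k}\big(b(y)\big)
\]
is a local morphism from \eqref{eq:model} to $U$ sending $(0,x)$ to $u$. This proves (a). For (b), choose lifts whose values at $u$ form a basis of $\ker d_us_U$. Then $d\theta$ is invertible at $(0,x)$, and the local inverse of $\theta$ is the required morphism.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $\cA$ be an atlas consisting of bisubmersions for $(\cB,G)$. Then $q(u)=q(v)$ if and only if $u\to v$. The topology of $H(\cA)$ is the quotient topology, and $q$ is open.
\end{proposition}

\begin{proof}
If $u\to v$, then $q(u)=q(v)$ by (C3). If $u$ and $v$ carry a common germ $\sigma$, then $u\to w(\ua,\sigma)\to v$ for some $\ua$, by Lemma \ref{lem:model}. If $q(u)=q(v)$, then by definition some point $u'$ shares a germ with $u$ and a germ with $v$, so $u\to u'\to v$.

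Now give $H(\cA)$ the quotient topology. It contains every admissible topology, so it suffices to show that it is admissible.

First, $q$ is open, as in \cite[Proposition 1.9]{AZ}. Let $O$ be open and $q(u)\in q(O)$. Some local morphism $f$ sends $u$ into $O$, and $f^{-1}(O)$ is a neighbourhood of $u$ inside $q^{-1}(q(O))$.

It follows that $q\times q$ restricts to an open surjection onto the space of composable pairs from its preimage $\bigsqcup_{U,V\in\cA}UV$. By (C2) and (C3), the map $(u,v)\mapsto q(u)q(v)$ is locally $q\circ f$, for a local morphism $f$ from $UV$ to a member of $\cA$. So multiplication is continuous. Inversion is treated in the same way, using $U^{-1}$. Source and target are continuous because $s_U$ and $t_U$ are. The unit map is locally $y\mapsto q(b(y))^{-1}q(b(y))$ for a local section $b$ of some $s_U$, so it is continuous too.
\end{proof}

\begin{proposition}\label{prop:path}
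If $\cA$ is a path-holonomy atlas for $(\cB,G)$, then $H(\cA)=H(\cB,G)$ as topological groupoids over $AC(G)$.
\end{proposition}

\begin{proof}
We check on generating charts that $\cA$ and $\cE(\cB,G)$ are adapted to each other.

Let $u=(\mu,x)$ be a point of a generating chart $U$ of $\cA$, and put $\beta=\sum_l\mu_l\beta_l$. By \eqref{eq:exp} we have $\varphi_U(\mu,y)=e^\beta_1(y)$, so $u$ carries the germ $\sigma$ of $e^\beta_1$ at $x$. Lemma \ref{lem:model}(b) gives $u\to w(\ua,\sigma)$. For this $\sigma$, the chart \eqref{eq:model} is the slice $\lambda_{k+1}=1$ of $E_{\alpha_1}\cdots E_{\alpha_k}E_\beta$. So $\cA$ is adapted to $\cE(\cB,G)$.

Conversely, fix $\alpha\in\cB$ and write $\sigma_{\lambda,z}$ for the germ of $e^\alpha_\lambda$ at $z$. The unit germ $\sigma_{0,z}$ lies in $P_\cA$. By Lemma \ref{lem:model}(a), a neighbourhood of $w(\alpha,\sigma_{0,z})=(0,z)$ in $E_\alpha$ has a local morphism to a member of $\cA$. By (C3), for each $z$ we get $\sigma_{\lambda,z}\in P_\cA$ for all small $\lambda$. Now fix $x$. We have
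\[
\sigma_{\lambda+\mu,x}=\sigma_{\lambda,z}\,\sigma_{\mu,x}\qquad\text{with }z=t(e^\alpha_\mu(x)).
\]
Since $P_\cA$ is a groupoid, the set $\{\mu\in\R\mid\sigma_{\mu,x}\in P_\cA\}$ and its complement are both open. The set contains $0$, so it is $\R$. Thus every $\sigma_{\mu,x}$ is carried by a point $u$ of $\cA$. A translation in $\lambda$ and Lemma \ref{lem:model}(a) give $(\mu,x)\to w(\alpha,\sigma_{\mu,x})\to u$. So $E_\alpha$ is adapted to $\cA$.
\end{proof}

\begin{corollary}\label{cor:integrable}
Part (i) of the Theorem holds.
\end{corollary}

\begin{proof}
Let $\cG=AC(G)$ be a Lie groupoid. For the morphism $F=\pi|_G\colon G\to\cG$, both $F_*$ and $AC(F)$ are the identity. By Lemma \ref{lem:exp}, $G$ and $\cG$ have the same exponential atlas, so $H(\cB,G)=H(\cB,\cG)$.

Let $\cA$ be the path-holonomy atlas over $\cG$ used to define the groupoid of \cite{Zambon}. By Propositions \ref{prop:quotient} and \ref{prop:path}, the map $[u]\mapsto q(u)$ is a homeomorphism from that groupoid to $H(\cA)=H(\cB,\cG)$. It preserves products by (C2), and it intertwines the morphisms to $\cG$ because $\Phi\circ q|_U=\varphi_U$.
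\end{proof}

This completes the proof of the Theorem.

\begin{remark}\label{rem:TZ}
Propositions \ref{prop:quotient} and \ref{prop:path} do not assume that $AC(G)$ is smooth. For any atlas $\cA$ in the sense of \cite{TZ}, the first shows that $\to$ is an equivalence relation, and identifies the quotient $H(\cB,G,\cA)$ defined there with the topological groupoid $H(\cA)$. This proves \cite[Theorem 3.10]{TZ} for arbitrary atlases. It also proves \cite[Proposition 3.12]{TZ}, because the two atlases compared there have the same underlying charts. The second proposition then shows that the holonomy groupoid of \cite{TZ}, for any path-holonomy atlas, is the one of Definition \ref{def:holonomy}.
\end{remark}

\section{Examples}\label{sec:examples}

We compute the relation $\equiv$ in two familiar cases.

\begin{example}[Lie subalgebras]
Let $M$ be a point. A germ is then an element of $AC(G)$, and each point of a chart carries exactly one. So $\equiv$ is equality, and $\Phi$ maps $H(\cB,G)$ bijectively onto the subgroup of $AC(G)$ generated by the $e^\alpha_\lambda$ with $\alpha\in\cB$.\hfill$\bigtriangleup$
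\end{example}

\begin{example}[The Euler vector field]
Let $G$ be the pair groupoid of $\R$, so that bisections are local diffeomorphisms, and let $\cB=C^\infty_c(\R)\,y\partial_y$. On each exponential chart $U$ we have $t_U=h\,s_U$ for a smooth positive function $h$. So all germs at $0$ carried by a point $u$ have the same derivative $h(u)$. Conversely, if $\alpha\in\cB$ equals $y\partial_y$ near $0$, then $(\mu,0)\in E_\alpha$ carries every germ $y\mapsto y\exp(g(y))$ with $g(0)=\mu$. Hence two orientation-preserving germs fixing $0$ are related exactly when their derivatives at $0$ agree. The isotropy group of $H(\cB,G)$ at $0$ is therefore $\R_{>0}$.\hfill$\bigtriangleup$
\end{example}

\end{document}
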